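\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}{Conjecture}
\renewcommand{\theConjecture}{\Alph{Conjecture}}
\newtheorem*{Main}{Theorem C}

\def\m{\mathfrak{m}}
\def\G{\mathcal{G}}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title[Colon ideals and symbolic powers]{Colon ideals and symbolic powers of polymatroidal ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13D02; Secondary 05E40, 05B35}
\keywords{Symbolic power, polymatroidal ideal, regularity, linear quotients}

\begin{abstract}
In this paper, we give a short proof of the theorem of Ficarra and Moradi that, for seven families of polymatroidal ideals and their products in disjoint variables, $I^{(k)}$ is componentwise linear and $\reg I^{(k)}=\reg I^k$. Both conclusions come from an induction in which one either takes the colon by a variable or sets it to zero. For the regularity, we show that $\reg(J:Q)\le d$ whenever $J$ is polymatroidal of degree $d$ and $Q$ is any monomial ideal. This yields $\reg I^{(k)}=\reg I^k$ for all polymatroidal ideals, a recent theorem of Ahmed and Namiq, without local cohomology or topology. For the seven families we obtain linear quotients, without using the symbolic Rees algebra. We also derive the classification of packed matroidal ideals by looking at a single circuit.
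\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $S=K[x_1,\dots,x_n]$ be a standard graded polynomial ring over a field. A recurring problem in Commutative Algebra is to compare the powers of an ideal $I\subset S$ with its symbolic powers
\[
I^{(k)}\ =\ \bigcap_{P\in\Ass(I)}(I^kS_P\cap S),\qquad k\ge1.
\]
Here $P$ runs over all associated primes of $S/I$, including the embedded ones.

The Castelnuovo--Mumford regularity is a good test case. For a graded ideal, $\reg I^k$ is a linear function of $k$ for $k\gg0$ \cite{CHT,K}. For a monomial ideal, finite generation of the symbolic Rees algebra shows that $\reg I^{(k)}$ is eventually quasi-linear \cite{HHT}. Minh predicted that the two functions agree for edge ideals, and proofs have recently been announced in \cite{CHu,DM}. For the ideals of discrete polymatroids \cite{HHD}, Ficarra and Moradi \cite{FM} made two conjectures.

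\begin{Conjecture}\label{ConjA}
Every polymatroidal ideal $I$ satisfies $\reg I^{(k)}=\reg I^k$ for each $k\ge1$.
\end{Conjecture}

\begin{Conjecture}\label{ConjB}
All symbolic powers of a polymatroidal ideal are componentwise linear.
\end{Conjecture}

Their work culminates in the following result \cite[Theorem 6.7]{FM}, for which we give a simpler proof. The families are defined in Section \ref{sec4}.

\begin{Main}
Let $I$ be a product of one or more ideals with pairwise disjoint supports, each of which is
\begin{enumerate}
\item[(a)] a polymatroidal ideal of degree two,
\item[(b)] a polymatroidal ideal in at most three variables,
\item[(c)] a matroidal ideal in at most four variables,
\item[(d)] a transversal polymatroidal ideal,
\item[(e)] a squarefree Veronese ideal,
\item[(f)] a matching-matroidal ideal of Veronese type, or
\item[(g)] a principal Borel ideal.
\end{enumerate}
Then $I^{(k)}$ is componentwise linear and $\reg I^{(k)}=\reg I^k$ for each $k\ge1$.
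\end{Main}

In \cite{FM}, the family (e) is handled through the generators of the symbolic Rees algebra and an analysis of the initial ideal of its defining ideal. The families (a) and (b) rely on \cite{FMR} and on classification results. For (e), linear quotients had been obtained earlier by Mantero \cite{M}, and by Biermann et al.\ \cite[Theorems 3.2 and 4.3]{B+}, who order the generators by partitions and compute every colon ideal.

More recently, Ahmed and Namiq \cite[Theorem 1.1]{AN} proved Conjecture \ref{ConjA} in general. They describe $I^{(k)}$ by a supermodular function, apply Takayama's formula for local cohomology, and bound the homology of the degree complexes by means of the nerve lemma and the poset fiber theorem. They also show that Conjecture \ref{ConjB} fails for the cycle matroid of $K_4$. So the componentwise linearity in Theorem C does require a hypothesis on $I$.

Our proof uses one recursion, the passage from a monomial ideal $L$ to $L:x$ and $(L,x)$ for a variable $x$. Apart from basic facts on monomial ideals and regularity, it quotes two standard results: a product of polymatroidal ideals is polymatroidal \cite[Theorem 5.3]{CH}, and a monomial ideal with linear quotients is componentwise linear \cite[Theorem 8.2.15]{HHBook}.

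Section \ref{sec1} deals with the regularity. The symbolic power $I^{(k)}$ has the form $I^k:Q$, and the point is to forget which ideal $Q$ is. Theorem \ref{Thm:colon} states that $\reg(J:Q)\le d$ for a polymatroidal ideal $J$ of degree $d$ and an arbitrary monomial ideal $Q$. We have not seen this statement elsewhere. It follows by a direct induction, because the colon by a variable commutes with the colon by $Q$. Conjecture \ref{ConjA} is deduced in Theorem \ref{Thm:reg}.

In Section \ref{sec2} the same recursion gives linear quotients for what we call block ideals (Theorem \ref{Thm:block}). These are obtained from the symbolic powers of squarefree Veronese ideals by grouping variables and shifting exponents. The shifts make the class closed under colons, so that we never have to determine the generators.

Section \ref{sec3} treats ideals with $I^{(k)}=I^k$. It includes a short proof of the Conforti--Cornu\'ejols conjecture for matroidal ideals \cite[Theorem 5.5]{FM}, which is not needed for Theorem C. In Section \ref{sec4} we go through the seven families. The results of \cite{FM} on the symbolic Rees algebra itself are neither used nor reproved.

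\section{Regularity of colon ideals and symbolic powers}\label{sec1}

In this section, we prove Conjecture \ref{ConjA}. We first fix the notation.

Let $[n]=\{1,\dots,n\}$. For $F\subseteq[n]$, let $P_F=(x_i:i\in F)$, and let $\deg_Fu$ be the total degree of a monomial $u$ in the variables of $P_F$. Thus $P_\emptyset=(0)$, and we put $\m=P_{[n]}$. For a monomial ideal $L$, we write $\G(L)$ for the set of its minimal monomial generators, $\omega(L)$ for their largest degree, and $\supp(L)$ for the set of indices of the variables occurring in them. The associated primes of $L$ are the prime ideals of the form $L:v$ with $v$ a monomial. We often use that $\supp(L:Q)\subseteq\supp(L)$ for every monomial ideal $Q$.

Symbolic powers are taken only of non-zero proper monomial ideals $I$. Localizing at a monomial prime $P$ amounts to setting the variables outside $P$ equal to $1$. Hence, with $z_P=\prod_{x_j\notin P}x_j^{k\omega(I)}$, we have
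\begin{equation}\label{eq:colon}
I^{(k)}=\bigcap_{P\in\Ass(I)}(I^k:z_P)=I^k:Q,\qquad\text{where } Q=\sum_{P\in\Ass(I)}(z_P).
\end{equation}
If $I$ is squarefree, this is the intersection of the $k$th powers of its minimal primes.

A non-zero monomial ideal $J$ generated in degree $d$ is \textit{polymatroidal of degree $d$} if it has the \textit{exchange property}: whenever $v,u\in\G(J)$ and $\deg_{x_s}v>\deg_{x_s}u$, some $t$ satisfies $\deg_{x_t}v<\deg_{x_t}u$ and $x_tv/x_s\in\G(J)$. It is \textit{matroidal} if it is also squarefree. We regard $S$ as polymatroidal of degree $0$.

The first lemma is contained in the proof of \cite[Theorem 1.1]{BH}, by Bandari and Herzog.

\begin{Lemma}\label{Lem:var}
Let $J$ be polymatroidal of degree $d$, and let $i\in\supp(J)$.
\begin{enumerate}
\item[(a)] Each $u\in\G(J)$ is divisible by a variable $y$ such that $x_iu/y\in J$.
\item[(b)] $J:x_i$ is polymatroidal of degree $d-1$.
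\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Among the $v\in\G(J)$ divisible by $x_i$, choose one with $\deg\gcd(u,v)$ maximal. Suppose that $\deg_{x_s}(v/x_i)>\deg_{x_s}u$ for some $s$. Then the generator $x_tv/x_s$ given by the exchange property is still divisible by $x_i$, and has a larger common divisor with $u$, a contradiction. So $v/x_i$ divides $u$, that is, $u=yv/x_i$ for a variable $y$.

(b) By (a), $J:x_i$ is generated by the monomials $v/x_i$ with $v\in\G(J)$ and $x_i\mid v$. If $v,u$ are two such generators of $J$ and $\deg_{x_s}v>\deg_{x_s}u$, then $x_s$ divides $v/x_i$, so $x_tv/x_s$ is again divisible by $x_i$. Thus the exchange property passes to $J:x_i$.
\end{proof}

Since $J:x_i=J$ for $i\notin\supp(J)$, it follows that $J:v$ is polymatroidal for every monomial $v$. We come to the main step.

\begin{Theorem}\label{Thm:colon}
Let $J$ be polymatroidal of degree $d$, and let $Q$ be any monomial ideal. Then $\reg(J:Q)\le d$.
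\end{Theorem}
\begin{proof}
For $A\subseteq[n]$, put $L=(J:Q)+P_A$. We show that $\reg S/L\le d-1$ by induction on $d+n-|A|$, where the zero module has regularity $-\infty$. The theorem follows by taking $A=\emptyset$. We may assume that $L\ne S$, and so $d\ge1$.

If $\supp(J)\subseteq A$, then $L=P_A$ and $\reg S/L=0$. Otherwise, pick $i\in\supp(J)\setminus A$. We have
\[
L:x_i=\big((J:x_i):Q\big)+P_A\qquad\text{and}\qquad(L,x_i)=(J:Q)+P_{A\cup\{i\}}.
\]
By Lemma \ref{Lem:var}(b) and induction, $\reg S/(L:x_i)\le d-2$ and $\reg S/(L,x_i)\le d-1$. The claim now follows from the exact sequence
\[
0\rightarrow\big(S/(L:x_i)\big)(-1)\rightarrow S/L\rightarrow S/(L,x_i)\rightarrow0.\qedhere
\]
\end{proof}

For the lower bound we need a result of Herzog and Vladoiu \cite[Proposition 2.1]{HV}, which is also a quick consequence of Lemma \ref{Lem:var}.

\begin{Lemma}\label{Lem:int}
A proper polymatroidal ideal $J$ is an intersection of powers of its associated primes.
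\end{Lemma}
\begin{proof}
Let $w\notin J$ be a monomial. The proper ideal $J:w$ has an associated prime $P_F$, so $J:v=P_F$ for some monomial multiple $v$ of $w$. In particular, $P_F\in\Ass(J)$. Write $v=v'z$, where $v'$ involves only variables in $P_F$ and $z$ involves none of them. Multiplying $z$ by further variables outside $P_F$ does not change $J:v$. So we may assume that the polymatroidal ideal $J'=J:z$ has support contained in $F$.

Pass from $J'$ to $J':v'=P_F$ one variable at a time. Supports can only shrink, so every ideal on the way has support $F$. By Lemma \ref{Lem:var}(b), the degree drops by one at each step. Hence $J'$ has degree $e=\deg v'+1$, and $J\subseteq J'\subseteq P_F^e$. On the other hand $w\notin P_F^e$, because $\deg_Fw\le\deg v'$.
\end{proof}

The next theorem is \cite[Theorem 1.1]{AN}. Its lower bound is proved by the argument of \cite[Theorem 1.2]{FM}, which is also used in \cite{AN}.

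\begin{Theorem}\label{Thm:reg}
Let $I$ be polymatroidal of degree $d\ge1$. Then, for each $k\ge1$,
\[
\omega(I^{(k)})=\reg I^{(k)}=\reg I^k=kd.
\]
\end{Theorem}
\begin{proof}
The ideal $I^k$ is polymatroidal of degree $kd$. By Theorem \ref{Thm:colon} and (\ref{eq:colon}), we get $\reg I^k=kd$ and $\omega(I^{(k)})\le\reg I^{(k)}\le kd$. So it suffices to show that $u^k\in\G(I^{(k)})$ for $u\in\G(I)$.

Let $x_i$ divide $u$. Lemma \ref{Lem:int} gives $P=P_F\in\Ass(I)$ and $e$ with $I\subseteq P^e$ and $u/x_i\notin P^e$. Then $i\in F$ and $\deg_Fu=e$, so $\deg_F(u^k/x_i)=ke-1$. Since $I^{(k)}\subseteq P^{ke}:z_P=P^{ke}$, we conclude that $u^k/x_i\notin I^{(k)}$.
\end{proof}

\section{Linear quotients of block ideals}\label{sec2}

The aim of this section is to supply the ideals with linear quotients that are needed for Theorem C.

A monomial ideal $L$ has \textit{linear quotients} if, for some ordering $u_1,\dots,u_t$ of $\G(L)$, all the ideals $(u_1,\dots,u_{j-1}):u_j$ are generated by variables. This holds trivially for $(0)$ and $S$, and it is preserved when $L$ is multiplied by a monomial.

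We say that a variable $x$ \textit{splits} $L$ if every monomial $w\in L$ is divisible by a variable $y$ such that $xw/y\in L$. It is enough to check this for $w\in\G(L)$. We denote by $L|_{x=0}$ the ideal of $S$ generated by the monomials of $L$ not divisible by $x$. The following lemma is a form of the theorem of Moradi and Khosh-Ahang on vertex splittable ideals \cite[Theorem 2.4]{MK}.

\begin{Lemma}\label{Lem:split}
Let $\mathcal{C}$ be a class of monomial ideals. Suppose that each non-zero proper $L\in\mathcal{C}$ is split by a variable $x$ such that $L:x$ and $L|_{x=0}$ belong to $\mathcal{C}$. Then every ideal in $\mathcal{C}$ has linear quotients.
\end{Lemma}
\begin{proof}
Let $L$ and $x$ be as stated, and let $g\in\G(L:x)$. No variable $y$ dividing $g$ satisfies $xg/y\in L$. Since $x$ splits $L$, this also forces $g\notin L$. Hence $xg\in\G(L)$, and therefore
\[
\G(L)\ =\ x\,\G(L:x)\ \sqcup\ \G(L|_{x=0}).
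\]
By induction on the sum of the degrees of the generators, $L:x$ and $L|_{x=0}$ have linear quotients orders $g_1,\dots,g_s$ and $u_1,\dots,u_t$. Then $xg_1,\dots,xg_s,u_1,\dots,u_t$ is such an order for $L$. Indeed, $(xg_1,\dots,xg_s):u_j=(x)$, because $u_j\in L:x$ and $x\nmid u_j$.
\end{proof}

As a first application we recover a well-known fact \cite[Lemma 1.3]{HT}; compare \cite[Proposition 2]{CF}.

\begin{Corollary}\label{Cor:poly}
Polymatroidal ideals, and hence their powers, have linear quotients.
\end{Corollary}
\begin{proof}
Let $J$ be polymatroidal and $i\in\supp(J)$. By Lemma \ref{Lem:var}, $x_i$ splits $J$ and $J:x_i$ is polymatroidal. The ideal $J|_{x_i=0}$ is zero or inherits the exchange property. So Lemma \ref{Lem:split} applies.
\end{proof}

Now let $A_1,\dots,A_m$ be pairwise disjoint, possibly empty, subsets of $[n]$, called \textit{blocks}. Fix integers $b,c_1,\dots,c_m$ and $1\le r\le m$. For a monomial $w$, put $h_p(w)=c_p+\deg_{A_p}w$. The \textit{block ideal} with these data is spanned by the monomials $w$ such that
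\begin{equation}\label{eq:block}
\sum_{p\in T}h_p(w)\ \ge\ b\qquad\text{for all }T\subseteq[m]\text{ with }|T|=r.
\end{equation}

The case of singleton blocks with all $c_p=0$ is the one studied in \cite{B+,M}. For $r=m-1$, componentwise linearity goes back to Francisco and Van Tuyl \cite[Theorem 3.1]{FVT}.

\begin{Theorem}\label{Thm:block}
Let $L$ be a block ideal. Then $L:v$ is a block ideal for every monomial $v$, and $L$ has linear quotients.
\end{Theorem}
\begin{proof}
Variables outside the blocks do not affect (\ref{eq:block}). If $i\in A_p$, then $L:x_i$ is obtained by raising $c_p$ by one, and $L|_{x_i=0}$ by removing $i$ from $A_p$. This gives the first assertion. By Lemma \ref{Lem:split}, it remains to find a variable in some block which splits $L$, assuming that $L\ne(0),S$.

Under this assumption some block is non-empty. Among the non-empty blocks choose $A_p$ with $c_p$ least, and let $i\in A_p$. We claim that $x_i$ splits $L$. Let $w\in L$ be a monomial. If a variable $y$ of the block $A_p$ divides $w$, then clearly $x_iw/y\in L$. Otherwise, since $1\notin L$, a variable $y$ of another block $A_q$ divides $w$, and
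\[
h_p(w)=c_p\le c_q<h_q(w).
\]
Replacing $w$ by $x_iw/y$ raises $h_p$ by one and lowers $h_q$ by one. So the sum in (\ref{eq:block}) decreases only if $q\in T$ and $p\notin T$. In that case, since $h_q(w)-1\ge h_p(w)$, the new sum over $T$ is at least the old sum over $(T\setminus\{q\})\cup\{p\}$, which is at least $b$. Hence $x_iw/y\in L$.
\end{proof}

We end the section with two routine facts on products, also noted in \cite[Remark 4.5 and Lemma 4.7]{FM}.

\begin{Lemma}\label{Lem:prod}
Let $I,J$ be non-zero proper monomial ideals with disjoint supports.
\begin{enumerate}
\item[(a)] $(IJ)^{(k)}=I^{(k)}J^{(k)}$, and the two factors have disjoint supports.
\item[(b)] If $I$ and $J$ have linear quotients, then so does $IJ$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) For monomial ideals with disjoint supports, product and intersection agree. Thus $IJ:v=(I:v)(J:v)$ for every monomial $v$, and this ideal is prime exactly when one factor is prime and the other is $S$. It follows that $\Ass(IJ)=\Ass(I)\cup\Ass(J)$. For $P\in\Ass(I)$ we have $JS_P=S_P$, and symmetrically. Hence $(IJ)^{(k)}=I^{(k)}\cap J^{(k)}$. These two ideals have disjoint supports by (\ref{eq:colon}).

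(b) Let $u_1,\dots,u_s$ and $v_1,\dots,v_t$ be linear quotients orders of $I$ and $J$, and order the products $u_pv_q$ lexicographically by $(p,q)$. The colon ideal at $u_pv_q$ is $\big((u_1,\dots,u_{p-1}):u_p\big)+\big((v_1,\dots,v_{q-1}):v_q\big)$.
\end{proof}

\section{Equality of ordinary and symbolic powers}\label{sec3}

In this section, we consider cases in which $I^{(k)}=I^k$. If $P=P_{\supp(I)}$, then $I^k:z_P=I^k$. So, as in \cite[Lemma 5.6]{FM}, equation (\ref{eq:colon}) shows that
\begin{equation}\label{eq:equal}
P_{\supp(I)}\in\Ass(I)\quad\Longrightarrow\quad I^{(k)}=I^k\ \text{ for each }k\ge1.
\end{equation}

The next statement is \cite[Theorem 5.8(b)]{FM}. Our proof is an inductive version of the connectedness argument of Herzog, Rauf and Vladoiu \cite{HRV}.

\begin{Proposition}\label{Prop:trans}
If $I$ is a product of monomial primes, then $I^{(k)}=I^k$ for each $k\ge1$.
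\end{Proposition}
\begin{proof}
For a monomial ideal $J$ generated in degree $d$, call a monomial $v$ of degree $d-1$ a \textit{witness} if $x_jv\in J$ for all $j\in\supp(J)$. Then $J:v=P_{\supp(J)}$, so (\ref{eq:equal}) applies to $J$. A monomial prime has the witness $1$. If $J_1,J_2$ have witnesses $v_1,v_2$ and $i\in\supp(J_1)\cap\supp(J_2)$, then $x_iv_1v_2$ is a witness for $J_1J_2$. Merging factors as long as two supports meet, we write $I$ as a product of ideals which have witnesses and pairwise disjoint supports. Now use Lemma \ref{Lem:prod}(a).
\end{proof}

A non-zero proper squarefree monomial ideal of height $h$ is \textit{K\"onig} if it contains $h$ pairwise coprime monomials. It is \textit{packed} if every non-zero proper ideal which arises from it by specializing any number of variables to $0$ or $1$ is K\"onig. The equivalence of (a), (b) and (c) below is \cite[Theorem 5.5]{FM}. We use only the basic properties of circuits, for which see \cite[Chapter 1]{O}.

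\begin{Theorem}\label{Thm:packed}
Let $I$ be matroidal of degree $d\ge1$. The following are equivalent.
\begin{enumerate}
\item[(a)] $I=P_{F_1}\cdots P_{F_d}$ with $F_1,\dots,F_d$ pairwise disjoint.
\item[(b)] $I^{(k)}=I^k$ for each $k\ge1$.
\item[(c)] $I$ is packed.
\item[(d)] $I^{(2)}=I^2$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Proposition \ref{Prop:trans} gives (a) $\Rightarrow$ (b), and (b) $\Rightarrow$ (d) is trivial. An ideal as in (a) has height $\min_j|F_j|$ and that many pairwise coprime generators, and its non-zero proper specializations have the same form. So (a) $\Rightarrow$ (c).

Now assume that (a) fails, and consider the matroid whose bases are the supports of the generators of $I$. If all its circuits had at most two elements, the bases would be the sets consisting of one element from each parallel class of non-loops, and (a) would hold. So, after relabeling, some circuit $C$ contains $1,2,3$. Extend $C\setminus\{1\}$ to a basis $B$, and put $D=B\cup\{1\}$ and $E=D\setminus\{1,2,3\}$. As $C$ is the only circuit in $D$, the bases contained in $D$ are the sets $D\setminus\{j\}$ with $j\in C$.

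Setting $x_j=0$ for $j\notin D$ and $x_j=1$ for $j\in E$ turns $I$ into $(x_1x_2,x_1x_3,x_2x_3)$. This ideal has height two and contains no two coprime monomials, so (c) fails. Moreover, if $I\subseteq P_F$, then $F$ meets $E$ or contains two of $1,2,3$. Hence $x_1x_2x_3\prod_{j\in E}x_j^2\in I^{(2)}$. This monomial has degree $2d-1$, so (d) fails as well.
\end{proof}

\section{Componentwise linearity for the seven families}\label{sec4}

In this last section, we complete the proof of Theorem C. Let us recall the families that have not been defined yet.

A \textit{transversal polymatroidal ideal} is a product of monomial primes. The \textit{principal Borel ideal} of $x_{i_1}\cdots x_{i_d}$ is generated by the monomials $x_{j_1}\cdots x_{j_d}$ with $j_s\le i_s$ for all $s$. It equals $P_{[i_1]}\cdots P_{[i_d]}$, and so it is transversal.

For $1\le d\le n$, the \textit{squarefree Veronese ideal} $I_{n,d}$ is generated by the squarefree monomials of degree $d$. A \textit{matching-matroidal ideal of Veronese type} is generated by the squarefree monomials in a product $P_{F_1}\cdots P_{F_d}$, where any two of the sets $F_j$ are equal or disjoint. Collecting equal factors, we see that it is a product of squarefree Veronese ideals in disjoint sets of variables.

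\begin{Theorem}\label{Thm:final}
Let $I$ be as in Theorem \textup{C}. Then, for each $k\ge1$, the ideal $I^{(k)}$ has linear quotients and $\reg I^{(k)}=\reg I^k$. In particular, Theorem \textup{C} holds.
\end{Theorem}
\begin{proof}
Since $I$ is polymatroidal, the equality of the regularities is Theorem \ref{Thm:reg}. For the linear quotients, Lemma \ref{Lem:prod} allows us to assume that $I$ lies in one of the seven families. By (\ref{eq:colon}), adding or removing variables outside $\supp(I)$ does not change $\G(I^{(k)})$. So we take $n=3$ in case (b), and $\supp(I)=[n]$ in the other cases. Whenever $I^{(k)}=I^k$, we are done by Corollary \ref{Cor:poly}.\smallskip

\textbf{Families (d) and (g).} Here $I^{(k)}=I^k$ by Proposition \ref{Prop:trans}.\smallskip

\textbf{Families (e) and (f).} The minimal primes of $I_{n,d}$ are the $P_T$ with $|T|=n-d+1$. Thus $I_{n,d}^{(k)}$ is the block ideal with blocks $\{1\},\dots,\{n\}$, all $c_p=0$, $b=k$ and $r=n-d+1$. Theorem \ref{Thm:block} settles (e), and (f) follows by Lemma \ref{Lem:prod}.\smallskip

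\textbf{Family (a).} By Lemma \ref{Lem:var}(a), for all $i,j,\ell\in[n]$,
\begin{equation}\label{eq:two}
x_ix_\ell\in I\quad\Longrightarrow\quad x_ix_j\in I\ \text{ or }\ x_jx_\ell\in I.
\end{equation}
If $x_i^2\in I$ for some $i$, then (\ref{eq:two}) gives $I:x_i=\m$, and $I^{(k)}=I^k$ by (\ref{eq:equal}). Otherwise, (\ref{eq:two}) shows that the condition $x_ix_j\notin I$ defines an equivalence relation on $[n]$. Let $A_1,\dots,A_m$ be its classes. A monomial belongs to $I$ exactly when it involves at least two classes, so $I=\bigcap_pP_{[n]\setminus A_p}$. Therefore $I^{(k)}=\bigcap_pP_{[n]\setminus A_p}^k$ is the block ideal with all $c_p=0$, $b=k$ and $r=m-1$, and Theorem \ref{Thm:block} applies.\smallskip

\textbf{Family (b).} If $\m\in\Ass(I)$, then $I^{(k)}=I^k$, because $z_\m=1$. Otherwise, each ideal $I^k:z_P$ in (\ref{eq:colon}) is polymatroidal in at most two variables. By Lemma \ref{Lem:int}, $I^{(k)}$ is then an intersection of powers of monomial primes of height at most two. So there are a monomial $g$ and integers $c_1,c_2,c_3\ge0$ with
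\[
I^{(k)}=(g)\cap L=g\,(L:g),\qquad L=(x_2,x_3)^{c_1}\cap(x_1,x_3)^{c_2}\cap(x_1,x_2)^{c_3}.
\]
Here $L$ is the block ideal with blocks $\{1\},\{2\},\{3\}$, these $c_p$, $b=c_1+c_2+c_3$ and $r=2$. By Theorem \ref{Thm:block}, $L:g$ has linear quotients, and hence so does $I^{(k)}$.\smallskip

\textbf{Family (c).} Let $d$ be the degree of $I$. If $d=1$ or $d=n$, then $I=I_{n,d}$, and if $d=2$, then $I$ lies in (a). There remains the case $n=4$, $d=3$, in which $I=(x_1x_2x_3x_4/x_j:j\in C)$ for some $C\subseteq[4]$ with $|C|\ge2$. This is the product of the ideals $(x_j)$ with $j\notin C$ and the squarefree Veronese ideal of degree $|C|-1$ in the variables indexed by $C$. So $I$ lies in (f).
\end{proof}

\end{document}
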